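\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cU}{\mathcal U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

\title{\bf The universal Vassiliev invariants for the\\ Lie superalgebras $gl(m|n)$ and $osp(m|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed combinatorial formula, in terms of the standard Casimir elements, for the universal weight systems of all the Lie superalgebras $gl(m|n)$ and $osp(m|2n)$. It is derived from a formula for the Harish-Chandra image that holds for every basic classical Lie superalgebra. We also prove that, apart from $gl(1|1)$ and the abelian cases, each of these weight systems is $\#\mathrm P$-hard to evaluate. This includes the $sl_2$ weight system.
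\end{abstract}

\section*{Introduction}

Vassiliev knot invariants are governed by weight systems, the functions on chord diagrams that satisfy the four-term relation \cite{BN,K}. A Lie superalgebra $L$ with an invariant inner product gives a \emph{universal weight system} $W_L$ with values in the center of $\cU(L)$ \cite{K,Va}. Its definition involves a computation in a noncommutative algebra, and it does not tell us which polynomial in the generators of the center $W_L(D)$ is.

Chmutov and Varchenko \cite{CV} found a recursion for this polynomial when $L=sl_2$. Figueroa-O'Farrill, Kimura and Vaintrob \cite{FKV} found one for $gl(1|1)$, and pointed out that obtaining a direct combinatorial expression in the standard generators is difficult already for $sl_n$.

Their theorem has since been improved in two directions. First, for $gl(1|1)$ the recursion has been solved:
\begin{equation}\label{eq:gl11}
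W_{gl(1|1)}(D)=\det(c\,I+h\,A_D),
\end{equation}
where $c$ is the quadratic Casimir, $h$ is the identity matrix of $gl(1|1)$, and $A_D$ is the skew intersection matrix of $D$; see \cite{BG}, \cite{DL} and \cite[\S3.6]{KL}. Second, following an idea of Kazarian, Yang \cite{Y1,Y2} found a recursion for all $gl(m|n)$, and Kazarian and Yang \cite{KY} found one for $osp(m|2n)$. Explicit solutions are available for special families of diagrams, special substitutions and averages; see, for example, \cite{ZK,KKL,Za}. We know of no earlier solution for a general diagram.

In this paper we obtain a closed formula for all diagrams and all $m,n$. To state it, cut the circle of $D$, number the legs $1,\dots,\ell$, and split each leg $a$ into two points $a^-$ and $a^+$. A \emph{state} $\Sigma$ of $D$ consists of the following data.
\begin{enumerate}
\item A set of chords, called \emph{twisted}. An untwisted chord $\{a,b\}$ is replaced by the two strands $a^+b^-$ and $a^-b^+$, and a twisted one by $a^+b^+$ and $a^-b^-$.
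\item A permutation $\tau$ of the legs, drawn as arrows $a^+\to\tau(a)^-$. This arrow has number $a$ and is \emph{ascending} if $\tau(a)>a$. The strands and arrows form closed curves, called \emph{faces}. Thus each arrow belongs to one cycle of $\tau$ and to one face.
\item An orientation of each face that agrees with all its non-ascending arrows.
\item An arrangement $v_1,\dots,v_d$ of all the cycles of $\tau$ and all the faces in a list, subject to one rule. For each arrow that agrees with the orientation of its face, its cycle precedes its face if the arrow is ascending, and follows it otherwise.
\end{enumerate}
A state is \emph{straight} if no chord is twisted and every arrow agrees with the orientation of its face. Put
\[
\sgn\Sigma=(-1)^{\#\{\text{twisted chords}\}+\#\{\text{non-ascending arrows}\}}.
\]
Let $\prec$ be the order in which all cycles come before all faces, and two objects of the same kind are compared by their smallest arrow numbers. Cut the list into maximal $\prec$-decreasing runs, and let $\beta(\Sigma)=(\beta_1,\beta_2,\dots)$ be the sequence of their lengths.

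Let $C_1,C_2,\dots$ be the standard Casimir elements (Section~\ref{sec:cas}), and let $C_0=N$ be the superdimension of the defining representation. Set $e_0=1$ and $e_k=0$ for $k<0$. For $k\ge1$ define linear combinations $e_k$ of the Casimirs by
\begin{align}
e_k&=(-1)^{k-1}C_{k-1} &&\text{for } gl(m|n),\label{eq:egl}\\
\sum_{k\ge0}\frac{(-1)^ke_k}{z^{k}}&=1-\frac{2z-1}{4z}\sum_{k\ge0}\frac{C_k}{(z+N/2-1)^{k+1}} &&\text{for } osp(m|2n).\label{eq:eosp}
\end{align}

\begin{thmA}
For all $m,n$ and every chord diagram $D$,
\begin{equation}\label{eq:main}
W_L(D)=\sum_{\Sigma}\sgn\Sigma\cdot\det\bigl(e_{\beta_i(\Sigma)-i+j}\bigr)_{i,j}.
\end{equation}
The sum is over the straight states if $L=gl(m|n)$, and over all states if $L=osp(m|2n)$.
\end{thmA}

The formula also covers $sl(m|n)$ with $m\ne n$, and in particular $sl_n$ (Remark~\ref{rem:sl}). For the remaining basic classical Lie superalgebras, including the exceptional ones, we obtain a closed formula for the Harish-Chandra image of $W_L(D)$ (Theorem~\ref{thm:hc}).

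The sum \eqref{eq:main} is long and has cancellations, whereas \eqref{eq:gl11} can be evaluated in polynomial time. One would like a formula as efficient as \eqref{eq:gl11} for every $L$. Our second result shows that, unless $\mathrm{FP}=\#\mathrm P$, there is none in any further nonabelian case.

\begin{thmB}
Fix $L$ to be $gl(m|n)$, $osp(m|2n)$, a simple Lie algebra, or a basic classical simple Lie superalgebra, with algebraic structure constants and metric. If $L$ is neither abelian nor $gl(1|1)$, then computing the Harish-Chandra image of $W_L(D)$ from $D$ is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{thmB}

Hardness results are known for weight systems coming from weighted graph polynomials \cite{NW}. It is also known that the $gl(N)$ weight systems, taken together for unbounded $N$, contain the chromatic polynomial of the intersection graph \cite{KKL}. In Theorem~B the algebra is fixed, and may be as small as $sl_2$ or $gl(2|1)$.

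Section 1 fixes conventions and states the results we quote. In Section 2 we evaluate $W_L$ on highest weight vectors. Section 3 contains the proof of Theorem~A and some examples. Theorem~B is proved in Section 4, which does not use Sections 2 and 3.

\section{Weight systems and Casimir elements}

\subsection{Universal weight systems}

As in \cite{FKV}, a finite-dimensional Lie superalgebra $L$ is \emph{self-dual} if it carries an even, supersymmetric, invariant, nondegenerate form $\langle\,,\rangle$. Let $\Omega\in L\otimes L$ be the inverse tensor and $c$ its image in $\cU(L)$. Placing $\Omega$ on each chord of $D$ gives a tensor $\Omega_D\in L^{\otimes\ell}$. Its image in $\cU(L)$ is $W_L(D)$.

We write multilinear expressions for even arguments with coefficients in an auxiliary Grassmann algebra. This determines them on all arguments and makes the sign rule automatic.

Suppose that $L=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ is a triangular decomposition and $\lambda\in\mathfrak h^*$. Let $\chi_\lambda$ be the functional on $\cU(L)$ that vanishes on $\mathfrak n_-\cU(L)+\cU(L)\mathfrak n_+$ and is evaluation at $\lambda$ on $\cU(\mathfrak h)$. It is multiplicative on the center. The polynomial $\lambda\mapsto\chi_\lambda(u)$ is the \emph{Harish-Chandra image} of a central element $u$.

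\subsection{Casimir elements}\label{sec:cas}

We use the metric $\str(XY)$ on $gl(m|n)$ and $\frac12\str(XY)$ on $osp(m|2n)$. In both cases $C_k$ is the image in $\cU(L)$ of the tensor dual to the form $(X_1,\dots,X_k)\mapsto\str(X_k\cdots X_1)$.

For $gl(r)$ we have
\begin{equation}\label{eq:Ogl}
\Omega=\sum_{i,j} E_{ij}\otimes E_{ji},\qquad C_k=\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ki_1}.
\end{equation}
We realize $so(2r)$ as the span of the matrices $F_{ij}=E_{ij}-E_{j'i'}$, where $i'=2r+1-i$. Then
\begin{equation}\label{eq:Oso}
\Omega=\sum_{i,j}\bigl(E_{ij}\otimes E_{ji}-E_{ij}\otimes E_{i'j'}\bigr),\qquad C_k=\sum F_{i_1i_2}F_{i_2i_3}\cdots F_{i_ki_1}.
\end{equation}
Collect the Casimirs into a series in $z^{-1}$:
\begin{equation}\label{eq:zeta}
\zeta(z)=
\begin{cases}
1-\sum_{k\ge0}C_k\,z^{-k-1}&\text{for } gl,\\[4pt]
1-\frac{2z-1}{2z}\sum_{k\ge0}C_k\,(z+C_0/2-1)^{-k-1}&\text{for } osp.
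\end{cases}
\end{equation}
In either case \eqref{eq:zeta} can be solved successively for $C_0,C_1,\dots$ as polynomials in the coefficients of $\zeta$.

\begin{prop}[\cite{Y1,Y2,KY}]\label{prop:univ}
For each of the two series of superalgebras and each chord diagram $D$, there is a polynomial $p_D$ over $\Q$, independent of $m$ and $n$, such that $W_L(D)=p_D(C_0,C_1,\dots)$. For $osp(m|2n)$ one has $\zeta(z)\zeta(1-z)=1$.
\end{prop}

The normalization in \cite{KY} differs from ours by a factor $2$ per chord, and the series $F(u)$ of that paper is $\zeta(u-C_0/2+1)$. We use only the existence of $p_D$, and not the recursions that produce it.

\begin{prop}[Perelomov--Popov \cite{PP}; see also \cite{Mo,KY}]\label{prop:PP}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a weight of $gl(r)$ or $so(2r)$, with the upper triangular Borel subalgebra, and put $l_i=\lambda_i+r-i$. Then $\chi_\lambda(\zeta(z))$ equals, respectively,
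\[
\prod_{i=1}^r\frac{z-1-l_i}{z-l_i}\qquad\text{or}\qquad\prod_{i=1}^r\frac{(z-1-l_i)(z-1+l_i)}{(z-l_i)(z+l_i)}.
\]
\end{prop}

\subsection{Symmetric functions}

Let $e_k(t)$ and $h_k(t)$ be the elementary and complete symmetric functions of $t_1,t_2,\dots$. For $S\subset\{1,\dots,d-1\}$ let
\[
\mathcal F_{d,S}=\sum t_{k_1}\cdots t_{k_d},
\]
where $k_1\le\dots\le k_d$ and $k_i<k_{i+1}$ for $i\in S$. For a composition $\beta$ of $d$, let $S(\beta)$ be the set of its proper partial sums, and $S(\beta)^c$ the complement of this set in $\{1,\dots,d-1\}$.

\begin{prop}\label{prop:ELW}
If a finite sum $f=\sum_\beta a_\beta\,\mathcal F_{|\beta|,S(\beta)^c}$ is symmetric, then
\[
f=\sum_\beta a_\beta\det\bigl(e_{\beta_i-i+j}(t)\bigr).
\]
\end{prop}

\begin{proof}
We use the theorem of Egge, Loehr and Warrington \cite{ELW}, in the form given by Garsia and Remmel (see \cite{Ge}): if $\sum a_\beta\mathcal F_{|\beta|,S(\beta)}$ is symmetric, then it equals $\sum a_\beta\det(h_{\beta_i-i+j}(t))$. The linear map $\mathcal F_{d,S}\mapsto\mathcal F_{d,S^c}$ restricts on symmetric functions to the ring involution exchanging $h_k$ and $e_k$. Applying it gives the claim.
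\end{proof}

\section{Evaluation on highest weight vectors}

Let $V$ be a superspace with an ordered homogeneous basis. Let $P_1,\dots,P_p$ be coordinate projections onto initial segments of this basis, and let $t_1,\dots,t_p$ be scalars. Put
\begin{equation}\label{eq:lambda}
\lambda(X)=-\sum_kt_k\str(P_kX).
\end{equation}
Every weight of the diagonal subalgebra of $gl(V)$ can be written in this way. For $\tau\in S_\ell$ set
\[
K_{k,a}=\begin{cases}1-P_k&\text{if }\tau(a)>a,\\ -P_k&\text{if }\tau(a)\le a,\end{cases}
\]
and define a multilinear form on $gl(V)$ by
\begin{equation}\label{eq:phi}
\varphi_\tau(X_1,\dots,X_\ell)=\prod_{(a_1\dots a_j)}\ \sum_{k=1}^pt_k\str\bigl(X_{a_1}K_{k,a_1}\cdots X_{a_j}K_{k,a_j}\bigr).
\end{equation}
The product is over the cycles $a_1\mapsto\dots\mapsto a_j\mapsto a_1$ of $\tau$.

The next lemma is a formula of Wick type. It is close in spirit to the Stanley--F\'eray formula for characters of symmetric groups \cite{Fe}. The dependence on ascents accounts for the order of the factors.

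\begin{lemma}\label{lem:wick}
In $\cU(gl(V))$ we have $\chi_\lambda(X_1\cdots X_\ell)=\sum_{\tau\in S_\ell}\varphi_\tau(X_1,\dots,X_\ell)$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\varphi$. We first show that it descends to $\cU(gl(V))$.

Let $X,Y$ be adjacent arguments, and regard $\tau$ as permuting the arguments themselves. Interchanging $X$ and $Y$ affects only the matrices $K$ on the arrows $X\to Y$ and $Y\to X$. Put $\varepsilon-P_k$ and $\varepsilon'-P_k$ on these two arrows. The sum then has the form
\[
A+\varepsilon B+\varepsilon'B'+\varepsilon\varepsilon'B'',
\]
and the two orders correspond to $(\varepsilon,\varepsilon')=(1,0)$ and $(0,1)$. Their difference is $B-B'$.

The terms of $B$ contain the arrow $X\to Y$ with the identity matrix on it. If they also contain the arrow $Y\to X$, it carries $-P_k$, as a fixed point does. Contracting the arrow $X\to Y$ therefore gives $B=\varphi(\dots,XY,\dots)$, where $XY$ is the matrix product. Likewise $B'=\varphi(\dots,YX,\dots)$. Hence
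\[
\varphi(\dots,X,Y,\dots)-\varphi(\dots,Y,X,\dots)=\varphi(\dots,[X,Y],\dots).
\]

Now let $X_\ell$ be upper triangular. If $\tau(\ell)\ne\ell$, the arrow entering $\ell$ is ascending and the arrow leaving it is not. The supertraces for this cycle then contain $(1-P_k)X_\ell P_k=0$. The remaining terms give
\[
\varphi(X_1,\dots,X_\ell)=\varphi(X_1,\dots,X_{\ell-1})\,\lambda(X_\ell).
\]
Next let $X_1$ be strictly lower triangular. Every term contains either $P_kX_1(1-P_k)=0$ or $\str(X_1P_k)=0$, so $\varphi$ vanishes. Together with $\varphi(1)=1$, these two properties characterize $\chi_\lambda$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{thm}\label{thm:hc}
Let $L=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+\subset gl(V)$ be self-dual, where the three summands consist of strictly lower triangular, diagonal and strictly upper triangular matrices. Write $\lambda\in\mathfrak h^*$ in the form \eqref{eq:lambda}. Then
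\[
\chi_\lambda(W_L(D))=\sum_{\tau\in S_\ell}\varphi_\tau(\Omega_D).
\]
\end{thm}

\begin{proof}
The functional $\chi_\lambda$ of $gl(V)$ restricts to that of $L$. Apply Lemma~\ref{lem:wick} to $\Omega_D$.
\end{proof}

The metric on $L$ need not come from $V$. Thus the theorem applies to every simple Lie algebra and every basic classical simple Lie superalgebra, with $V$ the adjoint representation ordered by decreasing weights.

\section{The closed formula}

Throughout this section, ``state'' means ``straight state'' in the $gl$ case. Let
\[
Z_D(t)=\sum_\Sigma\sgn\Sigma\cdot\mathcal F_{|\beta(\Sigma)|,\,S(\beta(\Sigma))^c}.
\]

\subsection{A special family of weights}

We choose weights at which the $gl$ Casimirs become elementary symmetric functions, up to sign. Let $t_1,\dots,t_p$ be positive integers with sum $r$, and let $L$ be $gl(r)$ or $so(2r)$. Divide $1,\dots,r$ into consecutive blocks of sizes $t_1,\dots,t_p$. Let $P_k$ project onto the basis vectors in the blocks $1,\dots,k-1$. We use the same numbers $t_k$ as the scalars in \eqref{eq:lambda}, so that
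\[
\lambda_i=-(t_{j+1}+\dots+t_p)\qquad\text{for $i$ in block $j$}.
\]
Put
\[
\Phi(z)=\prod_j(1-t_j/z)=\sum_k(-1)^ke_k(t)z^{-k}.
\]

\begin{lemma}\label{lem:cas}
For this weight, $\chi_\lambda(\zeta(z))$ equals $\Phi(z)$ for $gl(r)$ and $\Phi(z)/\Phi(1-z)$ for $so(2r)$.
\end{lemma}

\begin{proof}
In block $j$, the numbers $l_i$ run over $0,1,\dots,t_j-1$. The products in Proposition~\ref{prop:PP} telescope:
\[
\prod_{l=0}^{t_j-1}\frac{z-1-l}{z-l}=1-\frac{t_j}{z},\qquad
\prod_{l=0}^{t_j-1}\frac{z-1+l}{z+l}=\Bigl(1-\frac{t_j}{1-z}\Bigr)^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:states}
For this weight, $\chi_\lambda(W_L(D))=Z_D(t_1,\dots,t_p,0,0,\dots)$.
\end{lemma}

\begin{proof}
Consider $so(2r)$ first. Substitute \eqref{eq:Oso} into Theorem~\ref{thm:hc}, and call a chord twisted when the second summand of \eqref{eq:Oso} is chosen. Each twisted chord contributes $-1$.

Write the row index of the matrix unit at leg $a$ at the point $a^-$, and its column index at $a^+$. The indices agree along untwisted strands and are related by $i\mapsto i'$ along twisted ones. Since the matrices $K_{k,a}$ are diagonal, in a nonzero term of \eqref{eq:phi} the indices also agree along arrows.

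Two consecutive arrows on a face point in opposite directions exactly when the strand between them is twisted. A choice of indices on a face therefore amounts to an orientation of it and an index $i\le r$: the arrows agreeing with the orientation carry $i$, and the others carry $i'$. The entry of every $P_k$ at $i'$ is zero. So an arrow of the latter kind contributes $1$ if it is ascending and $0$ if not. This is condition 3 in the definition of a state.

Color each face $f$ by the number $\kappa(f)$ of the block containing its index $i$. Color each cycle $y$ of $\tau$ by its summation index $\kappa(y)=k$ in \eqref{eq:phi}. An object of color $k$ contributes $t_k$: for a cycle this is the scalar in \eqref{eq:phi}, and for a face it is the number of choices of $i$. An arrow of $y$ that agrees with its face $f$ contributes
\[
\begin{cases}
\phantom-1&\text{if it is ascending and }\kappa(y)\le\kappa(f),\\
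-1&\text{if it is not ascending and }\kappa(f)<\kappa(y),\\
\phantom-0&\text{otherwise.}
\end{cases}
\]

List the cycles and faces by increasing color, breaking ties by $\prec$. Then $y$ precedes $f$ if and only if $\kappa(y)\le\kappa(f)$. Hence a coloring contributes exactly when its list satisfies condition 4, and it then contributes $\sgn\Sigma\cdot\prod_it_{\kappa(v_i)}$.

The colorings that produce a given list are those with $\kappa(v_1)\le\dots\le\kappa(v_d)$, with strict inequality wherever $v_i\succ v_{i+1}$. These positions form the set $S(\beta(\Sigma))^c$, so the total is $Z_D$.

For $gl(r)$ use \eqref{eq:Ogl}. There are no twisted chords and no primed indices, and the same computation gives the straight states.
\end{proof}

\subsection{Proof of Theorem A}

Regard $e_1,e_2,\dots$ as indeterminates, and put $\Phi(z)=\sum_k(-1)^ke_kz^{-k}$. Define polynomials $\widehat C_k(e)$ by solving \eqref{eq:zeta} with $\zeta(z)=\Phi(z)$ in the $gl$ case, and with $\zeta(z)=\Phi(z)/\Phi(1-z)$ in the $osp$ case.

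By Proposition~\ref{prop:univ} and Lemmas~\ref{lem:cas} and~\ref{lem:states},
\[
p_D\bigl(\widehat C_0(e(t)),\widehat C_1(e(t)),\dots\bigr)=Z_D(t)
\]
for all finite sequences $t$ of positive integers. For each length $p$, both sides are polynomials in $t_1,\dots,t_p$. So this is an identity of formal series, and in particular $Z_D$ is symmetric. Proposition~\ref{prop:ELW} and the algebraic independence of the $e_k(t)$ now give
\begin{equation}\label{eq:formal}
p_D\bigl(\widehat C_0(e),\widehat C_1(e),\dots\bigr)=\sum_\Sigma\sgn\Sigma\cdot\det\bigl(e_{\beta_i(\Sigma)-i+j}\bigr)
\end{equation}
in $\Q[e_1,e_2,\dots]$.

Let $L$ be any member of the series, and substitute the central elements \eqref{eq:egl} or \eqref{eq:eosp} for the $e_k$. In the first case $\Phi=\zeta$. In the second case $\Phi=(1+\zeta)/2$, and Proposition~\ref{prop:univ} gives
\[
\frac{\Phi(z)}{\Phi(1-z)}=\frac{1+\zeta(z)}{1+\zeta(z)^{-1}}=\zeta(z).
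\]
In both cases $\widehat C_k(e)=C_k$, so the left-hand side of \eqref{eq:formal} becomes $W_L(D)$.\qed

\begin{rem}\label{rem:sl}
For $m\ne n$, the orthogonal projection $gl(m|n)\to sl(m|n)$ is a homomorphism that takes $\Omega$ to $\Omega$. Hence \eqref{eq:main} holds for $sl(m|n)$ with the projected Casimirs, for which $C_1=0$.

The proof also applies without change to the extension of the $gl$ weight system to an arbitrary permutation $\sigma$ \cite{Y1,Y2}. One uses the strands $a^+\sigma(a)^-$. Thus \eqref{eq:main} solves the recursion of those papers on all permutations.
\end{rem}

\subsection{Examples of computations}

Write $[\beta]=\det(e_{\beta_i-i+j})$. For example, $[3]=e_3$, $[2,1]=e_1e_2-e_3$, and $[1,2]=0$.

\medskip\noindent\textbf{One chord.}
For $gl$, the permutation $\tau=\mathrm{id}$ contributes $[2,1]+[3]$, and $\tau=(12)$ contributes $-[2,1]$. The total is $e_3=C_2$.

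For $osp$ there are four more states, all with $\tau=(12)$. Reversing the face of the ascending arrow gives $-[1,2]-[3]-[2,1]=-e_1e_2$, and twisting the chord gives $[2]$. The total is $e_3-e_1e_2+e_2$. By \eqref{eq:eosp} this is $C_2/2=c$, as it should be.

\medskip\noindent\textbf{Two crossing chords.}
Take $L=gl(m|n)$. The four permutations preserving both chords contribute $e_3^2$. The other permutations that admit a state are listed below.
\[
\begin{array}{c|c}
\tau&\text{contribution of each}\\\hline
(1423)&[1,2,1]+[3,1]\\
(1324)&[2,1,1]+[2,2]\\
(14)(23)&[2,1,1]+[3,1]\\
(132),\ (243)&-[2,1,1]-[3,1]-[2,2]\\
(123),\ (234)&[2,2]
\end{array}
\]
Since $[1,2,1]=0$, we get
\[
W_L(D)=e_3^2+[2,2]=C_2^2+C_1^2-C_0C_2.
\]
For $gl(1|1)$ this is $c^2+h^2$, the value found in \cite{FKV}.

\section{The complexity of universal weight systems}

\subsection{Minimal triples}

We use a condition familiar from the theory of minimal gradings \cite{KRW}.

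\begin{dfn}
A \emph{minimal triple} in $L$ consists of nonzero even elements $x_+,x,x_-$ with $[x,x_\pm]=\pm2x_\pm$ and $[x_+,x_-]=x$, such that the eigenspace decomposition of $\ad x$ is $L=\bigoplus_{|p|\le2}L^p$, and $L^{\pm2}$ is spanned by $x_\pm$.
\end{dfn}

Every algebra for which Theorem B asserts hardness has such a triple.
\begin{itemize}
\item For a semisimple Lie algebra, use the highest root of a simple factor.
\item For $gl(m|n)$ with $\max(m,n)\ge2$, and for $osp(m|2n)$ with $n\ge1$, use an $sl_2$ for which the defining representation is the sum of one two-dimensional module and trivial ones. This triple passes to $sl(m|n)$ and $psl(n|n)$.
\item For $D(2,1;\alpha)$, $G(3)$ and $F(4)$, the even part has an ideal $sl_2$ for which the odd part is a sum of two-dimensional modules \cite{Kac}.
\end{itemize}

From now on $L$ is any self-dual Lie superalgebra with a minimal triple, defined over a number field $\K$. We replace $\K$ by a finite extension when necessary. Let $\fs$ be the span of the triple. All other irreducible $\fs$-summands of $L$ have dimension $1$ or $2$, so they are orthogonal to $\fs$. Hence $L=\fs\oplus\fs^\perp$, and $b=\langle x,x\rangle$ is nonzero.

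The map $y\mapsto s\langle x,y\rangle$ is a character of $L^0\oplus L^1\oplus L^2$. Let $v$ generate the induced module, and let $\chi(u)\in\K[s]$ be the coefficient of $v$ in $uv$. Then $\chi(cu)=\chi(c)\chi(u)$. Composing $\chi$ with multiplication, we also have
\begin{equation}\label{eq:lead}
\chi(T)=\langle T,x^{\otimes\ell}\rangle\,s^\ell+O(s^{\ell-1})\qquad\text{for }T\in L^{\otimes\ell}.
\end{equation}
We write $c$ also for the polynomial $\chi(c)=bs^2+O(s)$.

For the algebras of Theorem B, take a triangular decomposition in which $x$ is dominant. Then $\chi$ gives the restriction of the Harish-Chandra image to a line. So it suffices to prove the following.

\begin{thm}\label{thm:hard}
If $L$ has a minimal triple, then computing $\chi(W_L(D))\in\K[s]$ is $\#\mathrm P$-hard.
\end{thm}

\subsection{An invariant operator}

Let $\Gamma$ denote one half of the action of the quadratic Casimir on an $L$-module. On $L\otimes L$ write its Jordan decomposition as
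\[
\Gamma=\sum_\mu\mu\,\pi_\mu+J,
\]
where the $\pi_\mu$ are the spectral projections and $J$ is nilpotent. For superalgebras $J$ need not vanish.

\begin{lemma}\label{lem:g}
There are algebraic numbers $\eta_\mu$ and $\theta$ such that $g=\sum_\mu\eta_\mu\pi_\mu\exp(\theta J)$ satisfies
\[
g(x\otimes x)\in-2(x_+\otimes x_-+x_-\otimes x_+)+\fs^\perp\otimes\fs^\perp.
\]
\end{lemma}

\begin{proof}
Put $S=x_+\otimes x_-+x_-\otimes x_+$. Then $x\otimes x=u+\omega$, where
\[
u=\tfrac23(x\otimes x-S),\qquad \omega=\tfrac13(x\otimes x+2S).
\]
The tensor $\omega$ is $\fs$-invariant, and $u$ lies in the $\fs$-module generated by $x_+\otimes x_+$. The latter tensor spans the weight $4$ subspace of $L\otimes L$, so it is an eigenvector of $\Gamma$. Hence $\Gamma u=\mu_0u$ for some $\mu_0$, and $gu=\eta_{\mu_0}u$.

There are no $\fs$-invariants in $\fs\otimes\fs^\perp$. So for every polynomial $f$ in $\Gamma$ we have
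\[
f\omega\in a(f)\,\omega+\fs^\perp\otimes\fs^\perp,
\]
where $a$ is a linear functional. It is enough to arrange that $\eta_{\mu_0}=1$ and $a(g)=-2$.

We claim that $a(\Gamma)\ne\mu_0$. On $L\otimes L$ we have $\Gamma=\Gamma\otimes1+1\otimes\Gamma+\Omega$. The first two terms are scalar on $\fs\otimes\fs$. The component of $\Omega$ in $\fs^\perp\otimes\fs^\perp$ maps $\fs\otimes\fs$ into $\fs^\perp\otimes\fs^\perp$. Its component in $\fs\otimes\fs$ is a Casimir tensor of $sl_2$, which has different eigenvalues on $u$ and $\omega$. This proves the claim.

Consider the polynomials $a_\mu(\theta)=a(\pi_\mu\exp(\theta J))$. If some $a_\mu$ with $\mu\ne\mu_0$ is not identically zero, choose $\theta$ with $a_\mu(\theta)\neq0$ and solve for $\eta_\mu$. Otherwise $a_{\mu_0}(0)=1$ and $a_{\mu_0}'(0)=a(\Gamma)-\mu_0\ne0$. Then $a_{\mu_0}$ is nonconstant, so it takes the value $-2$.
\end{proof}

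Define an even bilinear form $M(y,y')=\langle g(x\otimes x),y\otimes y'\rangle$. By the lemma, $M$ vanishes if either argument is $x$. Since $\langle x_+,x_-\rangle=b/2$, we also have
\begin{equation}\label{eq:M}
M(z_1x_++w_1x_-,\ z_2x_++w_2x_-)=-\tfrac12b^2\,(z_1w_2+w_1z_2).
\end{equation}

\subsection{Proof of Theorem \ref{thm:hard}}

Let $G$ be a loopless graph with vertex set $B$ and edge set $A$, all of whose degrees are even. Let $\mathrm{EO}(G)$ be the number of orientations of $G$ in which indegree equals outdegree at every vertex. Computing $\mathrm{EO}(G)$ is $\#\mathrm P$-complete \cite{MW}. We recover it from polynomially many values of $\chi\circ W_L$ by interpolation, a technique standard in counting complexity (cf.\ \cite{JVW}).

\medskip\noindent\emph{The diagrams.}
Choose disjoint arcs $I_\alpha$ $(\alpha\in A)$, $I_v$ $(v\in B)$ and $I_*$ on the circle. For integers $j,k,r\ge0$, build $D_{j,k,r}$ as follows.
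\begin{itemize}
\item For each edge $\alpha=uv$, join $I_\alpha$ by one chord to $I_u$ and by one chord to $I_v$.
\item Join each $I_v$ to $I_*$ by $r$ chords.
\item Enclose each $I_\alpha$ by $j$ nested chords, and each $I_v$ by $k$ nested chords, with endpoints just outside the arc.
\end{itemize}
The chords of the first two kinds have $\ell=4|A|+2r|B|$ legs and define a tensor $T\in L^{\otimes\ell}$. Let $\Gamma_\alpha$ and $\Gamma_v$ denote $\Gamma$ acting on the tensor product of the factors in the corresponding arc. These operators commute.

Expanding a double commutator shows that a chord enclosing $u\in\cU(L)$ replaces $u$ by $(c-\Gamma)u$, where $\Gamma$ refers to the adjoint action. Multiplication is $L$-equivariant, and $\Gamma$ commutes with multiplication by $c$. Therefore, with $\chi$ extended $\K(s)$-linearly,
\begin{equation}\label{eq:oracle}
\chi(W_L(D_{j,k,r}))=\chi\Bigl(R^j\prod_{v\in B}(c-\Gamma_v)^k\,T\Bigr),\qquad R=\prod_{\alpha\in A}(c-\Gamma_\alpha).
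\end{equation}

\medskip\noindent\emph{Step 1: interpolation in $j$.}
On the image of $\bigotimes_\alpha\pi_{\mu(\alpha)}$ we have
\[
R=\gamma\prod_\alpha\Bigl(1-\frac{J_\alpha}{c-\mu(\alpha)}\Bigr),\qquad\gamma=\prod_\alpha(c-\mu(\alpha)).
\]
Since $c$ is transcendental over $\K$, the eigenvalue $\gamma$ determines the multiset of the $\mu(\alpha)$. As $L$ is fixed, there are polynomially many such multisets, and the Jordan blocks of $R$ have size $O(|A|)$.

By Hermite interpolation, there is thus a polynomial in $R$ over $\K(s)$, of polynomially bounded degree, that equals
\[
\Bigl(\prod_\alpha\eta_{\mu(\alpha)}\Bigr)(R/\gamma)^{-\theta c}
\]
on each of these subspaces. Here the power of a unipotent operator is defined by its finite binomial series. The coefficients of this polynomial solve a linear system over $\K(s)$ whose size, degrees and bit lengths are polynomially bounded, so they can be found in polynomial time.

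The resulting operator is $\prod_\alpha g_\alpha(s)$, where
\[
g(s)=\sum_\mu\eta_\mu\pi_\mu\Bigl(1-\frac J{c-\mu}\Bigr)^{-\theta c}=g+O(s^{-1}).
\]
So by \eqref{eq:oracle} we can compute the rational function
\[
f_{k,r}(s)=\chi\Bigl(\prod_\alpha g_\alpha(s)\prod_v(1-\Gamma_v/c)^k\,T\Bigr)
\]
in time polynomial in $k$, $r$ and the size of $G$.

\medskip\noindent\emph{Step 2: interpolation in $k$.}
Put $\Gamma_B=\sum_v\Gamma_v$ and expand
\[
\prod_v(1-\Gamma_v/c)^k=\sum_ic^{-i}Q_i(k).
\]
Here $Q_i$ is a polynomial of degree at most $i$ whose coefficient of $k^i$ is $(-\Gamma_B)^i/i!$. By \eqref{eq:lead}, only $Q_0,\dots,Q_i$ contribute to the coefficient of $s^{\ell-2i}$ in the expansion of $f_{k,r}$ at infinity. That coefficient is therefore a polynomial in $k$ of degree at most $i$, and its coefficient of $k^i$ is $(-b)^{-i}H(i,r)$, where
\[
H(i,r)=\frac1{i!}\Bigl\langle\Gamma_B^{\,i}\prod_\alpha g_\alpha\,T,\ x^{\otimes\ell}\Bigr\rangle.
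\]
Thus $H(i,r)$ can be computed from the values at $k=0,\dots,i$.

To rewrite it, pair the legs in $I_v$ with a variable point $y_v$ of $L$, and all other legs with $x$. The operator $g$ is self-adjoint, being a polynomial in $\Gamma$. So the arc $I_\alpha$ with $\alpha=uv$ contributes $M(y_u,y_v)$, and
\begin{equation}\label{eq:H}
H(i,r)=\frac{\Gamma_B^{\,i}}{i!}\Bigl(\prod_{uv\in A}M(y_u,y_v)\prod_{v\in B}\langle x,y_v\rangle^r\Bigr)\Big|_{y_v=x}.
\end{equation}
Here $\Gamma_v$ acts on polynomials in $y_v$, as a differential operator of order two.

\medskip\noindent\emph{Step 3: interpolation in $r$.}
Put $\delta_v=y_v-x$. The first product in \eqref{eq:H} equals
\[
\Psi=\prod_{uv\in A}M(\delta_u,\delta_v),
\]
which is homogeneous of degree $2|A|$ in $\delta$. Moreover,
\[
\langle x,y_v\rangle=b-\tfrac12\langle\delta_v,\delta_v\rangle+\tfrac12\bigl(\langle y_v,y_v\rangle-b\bigr).
\]
The last summand is invariant, so multiplication by it commutes with $\Gamma_B$. It vanishes at $y_v=x$, and may therefore be dropped from \eqref{eq:H}.

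Now expand $\prod_v\bigl(1-\langle\delta_v,\delta_v\rangle/(2b)\bigr)^r$. Its component of degree $2i$ in $\delta$ has degree at most $i$ in $r$, with leading term $(-rq/(2b))^i/i!$, where $q=\sum_v\langle\delta_v,\delta_v\rangle$. Components of higher degree in $\delta$ do not contribute to $H(|A|+i,r)$. Hence $b^{-r|B|}H(|A|+i,r)$ is a polynomial in $r$ of degree at most $i$. From its values at $r=0,\dots,i$ we obtain
\begin{equation}\label{eq:moment}
\frac{\Gamma_B^{\,|A|+i}}{(|A|+i)!}\bigl(\Psi q^i\bigr)\Big|_{\delta=0}.
\end{equation}

In \eqref{eq:moment} the order of the operator equals the degree of the homogeneous polynomial. So only the second-order part of $\Gamma_B$ matters, with its coefficients frozen at $\delta=0$. For each $v$ this part corresponds to the tensor $\frac12(\ad x\otimes\ad x)\Omega$. Altogether it is $-2\Delta_2-\frac12\Delta_1$, where $\Delta_p$ is the Laplacian of the metric on $(L^p\oplus L^{-p})^B$. Define
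\[
\mathbb E[f]=\exp\bigl(-2\Delta_2-\tfrac12\Delta_1\bigr)f\,\big|_{\delta=0}.
\]
We have shown that $\mathbb E[\Psi q^i]$ can be computed in polynomial time for $0\le i\le|A|$.

\medskip\noindent\emph{Step 4: isolating $L^{\pm2}$.}
Let $q_p$ be the restriction of $q$ to $(L^p\oplus L^{-p})^B$, and let $d_p$ be the superdimension of this space. Suppose that $f$ has degree $2a$ in these variables, where $p=1$ or $2$. The identity $\Delta_p(q_pf)=q_p\Delta_pf+(2d_p+8a)f$ gives
\[
\mathbb E[q_pf]=-p^2(d_p+2a)\,\mathbb E[f].
\]
Iterating, we get
\[
\mathbb E\bigl[f\exp(tq_p/2)\bigr]=(1+p^2t)^{-a-d_p/2}\,\mathbb E[f].
\]

Let $\Psi_a$ be the component of $\Psi$ of degree $2a$ in the variables of $L^{\pm2}$ and degree $2|A|-2a$ in those of $L^{\pm1}$. The functional $\mathbb E$ kills every term that involves a variable of $L^0$, or that has odd degree in one of the other two groups. Therefore
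\[
\mathbb E\bigl[\Psi\exp(tq/2)\bigr]=(1+4t)^{-d_2/2}(1+t)^{-|A|-d_1/2}\sum_{a=0}^{|A|}\Bigl(\frac{1+t}{1+4t}\Bigr)^a\,\mathbb E[\Psi_a].
\]
The function $(1+t)/(1+4t)$ has nonzero derivative at $t=0$. So the Taylor coefficients of order at most $|A|$, which we know from Step 3, determine all the numbers $\mathbb E[\Psi_a]$.

Finally, write the $L^{\pm2}$-component of $\delta_v$ as $z_vx_++w_vx_-$. By \eqref{eq:M},
\[
\Psi_{|A|}=\Bigl(-\frac{b^2}2\Bigr)^{|A|}\prod_{uv\in A}(z_uw_v+w_uz_v),\qquad
\Delta_2=\frac4b\sum_v\frac{\partial^2}{\partial z_v\,\partial w_v}.
\]
The terms of the product correspond to the orientations of $G$. A term survives $\mathbb E$ exactly when $z_v$ and $w_v$ have equal exponents for every $v$. Hence
\[
\mathbb E[\Psi_{|A|}]=(4b)^{|A|}\prod_{v\in B}\Bigl(\frac{\deg v}2\Bigr)!\ \cdot\ \mathrm{EO}(G).
\]
The factor in front of $\mathrm{EO}(G)$ is known and nonzero. This proves Theorem~\ref{thm:hard}, and with it Theorem~B.\qed

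\begin{thebibliography}{99}\small

\bibitem{BN} D.~Bar-Natan, On the Vassiliev knot invariants, \emph{Topology} 34 (1995), 423--472.

\bibitem{BG} D.~Bar-Natan and S.~Garoufalidis, On the Melvin--Morton--Rozansky conjecture, \emph{Invent. Math.} 125 (1996), 103--133.

\bibitem{CV} S.~Chmutov and A.~Varchenko, Remarks on the Vassiliev knot invariants coming from $sl_2$, \emph{Topology} 36 (1997), 153--178.

\bibitem{DL} R.~Dogra and S.~Lando, Skew characteristic polynomial of graphs and embedded graphs, \emph{Commun. Math.} 31 (2023), no.~3; arXiv:2201.07084.

\bibitem{ELW} E.~Egge, N.~Loehr and G.~Warrington, From quasisymmetric expansions to Schur expansions via a modified inverse Kostka matrix, \emph{European J. Combin.} 31 (2010), 2014--2027.

\bibitem{Fe} V.~F\'eray, Stanley's formula for characters of the symmetric group, \emph{Ann. Comb.} 13 (2010), 453--461.

\bibitem{FKV} J.~M.~Figueroa-O'Farrill, T.~Kimura and A.~Vaintrob, The universal Vassiliev invariant for the Lie superalgebra $gl(1|1)$, \emph{Comm. Math. Phys.} 185 (1997), 93--127.

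\bibitem{Ge} I.~Gessel, On the Schur function expansion of a symmetric quasi-symmetric function, \emph{Electron. J. Combin.} 26 (2019), no.~4, P4.50.

\bibitem{JVW} F.~Jaeger, D.~Vertigan and D.~Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990), 35--53.

\bibitem{Kac} V.~Kac, Lie superalgebras, \emph{Adv. Math.} 26 (1977), 8--96.

\bibitem{KRW} V.~Kac, S.-S.~Roan and M.~Wakimoto, Quantum reduction for affine superalgebras, \emph{Comm. Math. Phys.} 241 (2003), 307--342.

\bibitem{KKL} M.~Kazarian, N.~Kodaneva and S.~Lando, The universal $\mathfrak{gl}$-weight system and the chromatic polynomial, arXiv:2406.10562.

\bibitem{KL} M.~Kazarian and S.~Lando, Weight systems and invariants of graphs and embedded graphs, \emph{Russian Math. Surveys} 77 (2022), 893--942.

\bibitem{KY} M.~Kazarian and Z.~Yang, Universal polynomial $\mathfrak{so}$ weight system, arXiv:2411.11546.

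\bibitem{K} M.~Kontsevich, Vassiliev's knot invariants, \emph{Adv. Soviet Math.} 16, part 2 (1993), 137--150.

\bibitem{MW} M.~Mihail and P.~Winkler, On the number of Eulerian orientations of a graph, \emph{Algorithmica} 16 (1996), 402--414.

\bibitem{Mo} A.~Molev, \emph{Yangians and Classical Lie Algebras}, Amer. Math. Soc., 2007, Chapter~7.

\bibitem{NW} S.~Noble and D.~Welsh, A weighted graph polynomial from chromatic invariants of knots, \emph{Ann. Inst. Fourier} 49 (1999), 1057--1087.

\bibitem{PP} A.~Perelomov and V.~Popov, Casimir operators for semisimple Lie groups, \emph{Math. USSR-Izv.} 2 (1968), 1313--1335.

\bibitem{Va} A.~Vaintrob, Vassiliev knot invariants and Lie $S$-algebras, \emph{Math. Res. Lett.} 1 (1994), 579--595.

\bibitem{Y1} Z.~Yang, New approaches to $\mathfrak{gl}_N$ weight system, \emph{Izv. Math.} 87 (2023).

\bibitem{Y2} Z.~Yang, On the Lie superalgebra $\mathfrak{gl}(m|n)$ weight system, \emph{J. Geom. Phys.} 187 (2023); arXiv:2207.00327.

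\bibitem{Za} M.~Zaitsev, Quantum $\mathfrak{gl}$-weight system and its average values, arXiv:2506.17706.

\bibitem{ZK} P.~Zinova and M.~Kazarian, Algebra of shares, complete bipartite graphs and $\mathfrak{sl}_2$ weight system, \emph{Sb. Math.} 214 (2023).

\end{thebibliography}
\end{document}
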